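\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\Ro}{{\mathbb R}}
\newcommand{\No}{{\mathbb N}}
\newcommand{\Eo}{{\mathbb E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}
{\par\noindent {\bf Proof}\ }
{\par\strut\hfill$\square$\par\vskip 0.5cm}

\begin{document}

\title{Free energies, dually flat manifolds, and\\
the universality of $\phi$-exponential families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every smooth concave function with non-degenerate Hessian is the free energy of a
$\phi$-exponential family if and only if the $\phi$-exponential has a cut-off.
For each Tsallis index $0\le q<1$, every dually flat manifold is a statistical model which
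is locally $q$-exponential and attains the generalized Cram\'er--Rao bound.
On compact convex sets this extends to $q$ slightly larger than $1$,
so that Gibbs' distribution is an isolated exception.
\end{abstract}

\section{Introduction}

This paper determines which thermodynamics can be produced by deformed exponential
families of probability distribution functions (pdfs).
Naudts \cite{N04} replaced the exponential function in Gibbs' distribution by a
$\phi$-exponential, which includes the case proposed by Tsallis \cite{T88},
and found that the dual structure survives. There is a free energy $F$.
Its gradient gives the dual coordinates, and its Legendre transform is an entropy.
Its Hessian is proportional to the metric in a generalized Cram\'er--Rao bound,
which the family attains. In geometric terms the family is a dually flat manifold \cite{AN00,S07}.

We ask the converse question. Given $F$, or given a dually flat manifold, is there a family
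which produces it? For Gibbs' distribution the answer is usually no, because $e^{-F}$
must be the Laplace transform of a positive measure. One might expect each deformation to
impose its own restrictions, by which it could be recognized from an equation of state.
We show that a large and exactly specified class of deformations imposes none.

Section 2 states the problem and gives an obstruction.
Section 3 contains the local estimate on which the constructions rest.
Section 4 classifies the functions $\phi$ which produce every smooth $F$ with negative
definite Hessian, on every convex domain. They are those with
$\int_0^1\dd u/\phi(u)<\infty$.

The next three sections concern $\phi(u)=u^q$. Section 5 shows that for $q<1$ the family
can be chosen to have escort probabilities and to attain the generalized bound.
One consequence is that the free energy of any finite quantum system, in any number of
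external fields, is exactly that of a classical Tsallis ensemble.
Section 6 treats compact sets, where $q$ may also exceed $1$. There one can even arrange that
the Fisher information is a constant multiple of the prescribed metric.
Section 7 passes to arbitrary dually flat manifolds. Section 8 discusses the scope of the results.

Most earlier work starts from a family and derives its geometry or its information bounds
\cite{AOM12,NZ18,WZ22,DK26}. The converse has been studied for ordinary exponential families.
Banerjee et al.~\cite{BMDG05} describe the Bregman divergences which arise from them,
and Tojo and Yoshino \cite{TY26} show that the Hessian structure determines the family up to equivalence;
see also \cite{G25}. L\^e \cite{L05} realizes compact statistical manifolds as
statistical models, but these are in general curved submodels of a large simplex.
In \cite{GD04,FR14} the entropy may be any concave functional, whereas here it is fixed
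before $F$ is given. Convex functions can be approximated by Gibbs free energies at low
temperature \cite{CGP20}. The present problem is to obtain equality with a positive measure.
For this we borrow two ideas of Nash: the gradual removal of a positive deficit \cite{Na54},
and an iteration over shrinking scales which absorbs a loss of derivatives \cite{Na56}.

\section{Scale functions}

Let $\phi$ be non-decreasing and strictly positive on $(0,+\infty)$. Following \cite{N04}, put
$\ln_\phi(u)=\int_1^u\dd v/\phi(v)$. Its inverse $\exp_\phi$ is continued by $0$ below the range
of $\ln_\phi$ and by $+\infty$ above it. The function $\exp_\phi$ is convex. It is a primitive of
$\psi=\phi\circ\exp_\phi$, where $\psi=0$ wherever $\exp_\phi=0$.

We say that $\phi$ has a {\sl cut-off} if
\begin{equation}
\int_0^1\frac{\dd u}{\phi(u)}<+\infty ,
\end{equation}
that is, if $\exp_\phi$ vanishes on a half-line. The choice $\phi(u)=u^q$, $q\ge0$, gives
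$\exp_q(t)=[1+(1-q)t]_+^{1/(1-q)}$ and has a cut-off precisely when $q<1$.

Let $D\subset\Ro^n$ be open and convex. A {\sl $\phi$-exponential family} on $D$ is a family of pdfs
\begin{equation}
p_\theta(x)=\exp_\phi\big(G(\theta)-\ell_x(\theta)\big),
\qquad \ell_x(\theta)=c_0(x)+\theta^kc_k(x),
\label{family}
\end{equation}
on a measure space $\Omega,\mu$, with real random variables $c_0,\dots,c_n$.
The index $k$ is summed from $1$ to $n$. The term $c_0$ is the carrier, as in \cite{VC13}.
In the notation of \cite{N04} it is one more observable, whose parameter is held fixed.
One may think of a Hamiltonian at fixed temperature, with $\theta$ a set of external fields.
When $\phi(u)=u$ the carrier can be absorbed in $\mu$.

\begin{definition}
A {\sl potential} is a $C^\infty$ function $F$ on $D$ such that
$\gamma_{kl}=-\partial_k\partial_lF$ is positive definite.
The family (\ref{family}) {\sl realizes} $F$ if the $c_k$ are integrable and
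\begin{equation}
\Eo_\theta c_k=\partial_kF(\theta),\qquad \theta\in D,\quad k=1,\dots,n.
\end{equation}
\end{definition}

In the terminology of \cite{N04}, $F$ is then the scale function of the estimator $c$.
It plays the role of free energy and fixes the whole dual structure:
the coordinates $\eta_k=\partial_kF$, the entropy $\theta^k\eta_k-F$, and the metric $\gamma$.

\begin{definition}
The family is {\sl regular} if $G$ is smooth, if
$Z(\theta)=\int\dd\mu\,\psi(G-\ell)$ is finite, and if $\int\dd\mu\,p_\theta$ and
$\int\dd\mu\,c_kp_\theta$ may be differentiated under the integral sign.
\end{definition}

A regular family has escort pdfs $P_\theta=\psi(G-\ell)/Z$, and
$\partial_kp_\theta=ZP_\theta(\partial_kG-c_k)$.
Let $V$ be the covariance matrix of $c$ under $P_\theta$, and let
$g_{kl}=\int\dd\mu\,\partial_kp_\theta\,\partial_lp_\theta/P_\theta$ be the generalized Fisher information.
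Since $\int\dd\mu\,\partial_kp_\theta=0$, the escort mean of $c_k$ is $\partial_kG$.
If the family realizes $F$, it follows that
\begin{equation}
V=\gamma/Z,\qquad g=Z\gamma .
\label{gZ}
\end{equation}
Hence the generalized Cram\'er--Rao bound of \cite{N04}, which reads
$(u\cdot Vu)(v\cdot gv)\ge(u\cdot\gamma v)^2$, is an equality for $u=v$.

Write $\Phi(t)=\int_{-\infty}^t\dd s\,\exp_\phi(s)$ when this is finite. We shall look for $G$ and $\mu$ such that
\begin{equation}
\int\dd\mu\,\Phi'(G-\ell)=1,\qquad \int\dd\mu\,\Phi(G-\ell)=G-F .
\label{two}
\end{equation}
Formally, the derivative of the second equation is $\partial_kG-\Eo_\theta c_k=\partial_kG-\partial_kF$.
The difficulty is that $\mu$ must be positive.

\paragraph{Example 1}
Let $F(\theta)=-|\theta|^2/2$ and let $\phi$ have a cut-off.
Take $\Omega=\Ro^n$, $c(y)=-y$, $c_0(y)=|y|^2/2$ and $G=F$. Then
$p_\theta(y)=\exp_\phi(-|\theta-y|^2/2)$.
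With a suitable multiple of Lebesgue measure this family realizes $F$.

\paragraph{Example 2}
Let $H_0,\dots,H_n$ be Hermitian matrices, with $1,H_1,\dots,H_n$ linearly independent. Then
\begin{equation}
F(\theta)=-\log{\rm Tr}\,\exp(-H_0-\theta^kH_k)
\label{quantum}
\end{equation}
is a potential on $\Ro^n$, and $\gamma$ is the Bogoliubov--Kubo--Mori metric.
For $n=1$ it is realized by a classical exponential family, by Stahl's theorem \cite{St13}.
For $n=2$ this fails. With $H_0=0$ and two Pauli matrices, $e^{-F}=2\cosh|\theta|$.
A classical random vector with this Laplace transform would have component $\pm1$
along both axes and along their bisector, which is impossible.

\medskip
Without a cut-off there is always an obstruction.

\begin{proposition}
\label{nec}
If $\phi$ has no cut-off, then no $\phi$-exponential family realizes the potential
$F(\theta)=-(1-\theta)^3$ on $(0,1)$.
\end{proposition}

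\begin{proof}
Suppose one does, and write $c=c_1$. For $\theta<\theta'$ put $a=(G(\theta')-G(\theta))/(\theta'-\theta)$.
The arguments of $\exp_\phi$ in $p_\theta$ and $p_{\theta'}$ differ by $(\theta'-\theta)(c-a)$. Therefore
\begin{equation}
F'(\theta)-F'(\theta')=\int\dd\mu\,(c-a)(p_\theta-p_{\theta'})
\label{mono}
\end{equation}
has a non-negative integrand.

Assume that $G(\theta')\to-\infty$ along a sequence $\theta'\to1$, with $\theta$ fixed.
Then $a\to-\infty$ and $p_{\theta'}\to0$ pointwise, while $p_\theta>0$ everywhere.
By Fatou's lemma the integral diverges. This is impossible because $F'$ is bounded.

So $G\ge-b$ near $1$, for some constant $b$. Since $\psi$ is non-decreasing, (\ref{mono}) gives,
for $\theta,\theta'$ near $1$,
\[
\frac{F'(\theta)-F'(\theta')}{\theta'-\theta}\ge
\inf_{a\in\Ro}\int\dd\mu\,(c-a)^2\,\psi(-b-c_0-|c|).
\]
The right side is positive, because $\psi>0$ and $c$ is not almost everywhere constant.
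The left side tends to $0$ as $\theta,\theta'\to1$. This is a contradiction.
\end{proof}

\section{Caps}

Let $G$ be a potential. Its Bregman divergence is
\begin{equation}
d(\theta,y)=G(y)+\nabla G(y)\cdot(\theta-y)-G(\theta)\ge0 .
\end{equation}
If $\ell$ is the tangent plane of $G$ at $y$, lowered by $t$, then $G(\theta)-\ell(\theta)=t-d(\theta,y)$.
We call such an $\ell$ a {\sl cap} with centre $y$. All sample points used below are caps.

The divergence is convex in $\theta$. By Taylor's formula it has the form assumed in the next lemma,
which says that a superposition of small caps acts as an approximate identity.

\begin{lemma}
\label{caps}
Let $B$ be the unit ball of $\Ro^n$ and $B'$ the ball of radius $1/2$. On $B\times B$ let
\[
\Delta(\theta,y)=\tfrac12(y-\theta)\cdot H(\theta,y)(y-\theta),
\]
where $H$ is symmetric, $H\ge1/C_0$ and $\|H\|_{C^{l+3}}\le C_0$. Put $\dd\nu=\sqrt{\det H(y,y)}\,\dd y$.
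There are $\rho>0$ and $C$, depending only on $n,l,C_0$, with the following property.
Let $h$ be bounded and measurable, with $h=0$ on $[\rho,+\infty)$, and put
\[
T_hf(\theta)=\int_B\dd\nu(y)\,h(\Delta(\theta,y))f(y).
\]
Then, with all integrals over $z\in\Ro^n$ and $h$ evaluated at $|z|^2/2$,
\begin{align*}
\|T_hf\|_{C^l(B')}&\le C\,\|f\|_{C^l(B)}\int\dd z\,|h|,\\
\Big\|T_hf-f\int\dd z\,h\Big\|_{C^l(B')}&\le C\,\|f\|_{C^{l+2}(B)}\int\dd z\,|h|\,|z|^2 .
\end{align*}
\end{lemma}

\begin{proof}
Put $z=H(\theta,y)^{1/2}(y-\theta)$, so that $\Delta=|z|^2/2$.
By the inverse function theorem there is $\rho>0$ such that, for $\theta\in B'$, this map is a diffeomorphism
of $\{y:\Delta<\rho\}$ onto $\{|z|^2<2\rho\}$. Its inverse $y=Y(\theta,z)$ is bounded in $C^{l+3}$.
Write $\dd\nu=J(\theta,z)\,\dd z$. Then $J$ is bounded in $C^{l+2}$, and $Y(\theta,0)=\theta$, $J(\theta,0)=1$. Now
\[
T_hf(\theta)=\int\dd z\,h(|z|^2/2)\,f(Y(\theta,z))J(\theta,z),
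\]
and derivatives in $\theta$ no longer fall on $h$. This gives the first estimate.
For the second, expand $f(Y)J$ about $z=0$. The constant term is $f(\theta)$ and the linear term integrates to zero.
The remainder and its first $l$ derivatives in $\theta$ are bounded by $C|z|^2\|f\|_{C^{l+2}}$.
\end{proof}

\section{Families with a cut-off}

\begin{theorem}
\label{main}
For every $\phi$ and every $n\ge1$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\phi$ has a cut-off.
\item[(ii)] Every potential on every open convex subset of $\Ro^n$ is realized by a $\phi$-exponential family.
\end{enumerate}
\end{theorem}

Two lemmas prepare the proof. Assume that $\phi$ has a cut-off. A translation of the argument of $\exp_\phi$
can be absorbed in $c_0$. So we may suppose, in this section, that $\Phi'(t)=0$ exactly for $t\le0$.
Fix $t_0>0$ such that $\Phi'$ is finite near $t_0$, and continue $\Phi'$ linearly beyond $t_0$, keeping it convex.
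The final family will involve only arguments $t\le t_0$.

No regularity of $\phi$ is assumed. The first lemma finds heights at which $\Phi'$ nevertheless has a controlled shape.

\begin{lemma}
\label{touch}
For small $\eps>0$ there is $\sigma=\sigma(\eps)>0$, tending to $0$ with $\eps$, such that
\[
[1+s]_+\le\frac{\Phi'(\sigma+\eps s)}{\Phi'(\sigma)}\le e^s
\qquad\hbox{whenever }\sigma+\eps s\le t_0 .
\]
\end{lemma}

\begin{proof}
Let $\sigma$ maximize $\Phi'(t)e^{-t/\eps}$ on $[0,t_0]$. This gives the upper bound, and $\sigma>0$.
For fixed $\delta$ and small $\eps$ one has $\Phi'(t_0)e^{-\delta/\eps}<\Phi'(\delta/2)e^{-\delta/2\eps}$,
and so $\sigma<\delta$. The convex function $\Phi'$ is touched from above at $\sigma$ by an exponential.
It is therefore differentiable there, with slope $\Phi'(\sigma)/\eps$. Convexity gives the lower bound.
\end{proof}

Fix a potential $F$. Let $\mu$ be a finite positive measure with compact support on the space of affine functions, and put
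\[
K(t,\theta)=\int\dd\mu(\ell)\,\Phi(t-\ell(\theta)).
\]
Call $(\mu,G)$ a {\sl stage} if $K$ is smooth on $\Ro\times D$, if $G$ is a potential, and if
\begin{equation}
K(G(\theta),\theta)=G(\theta)-F(\theta),\qquad
v(\theta):=1-\partial_tK(G(\theta),\theta)>0 .
\label{stage}
\end{equation}
Thus the second equation of (\ref{two}) holds, while the first fails by the {\sl deficit} $v$.
The pair $(0,F)$ is a stage with deficit $1$.

\begin{lemma}
\label{step}
There is $\lambda<1$, depending only on $n$, with the following property.
Let $(\mu,G)$ be a stage, $Q\subset D$ a compact set, $Q'\subset D$ a compact neighbourhood of $Q$,
$l\ge2$ and $\delta>0$. Then there is a stage $(\mu+\tilde\mu,\tilde G)$ such that
\begin{enumerate}
\item[(a)] $\tilde G-G$ is non-negative, has compact support, and has $C^l$ norm below $\delta$;
\item[(b)] the new deficit satisfies $\tilde v\le\lambda v$ on $Q$;
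\item[(c)] $\tilde\mu$ is a positive measure on tangent planes of $G$ at points of $Q'$, lowered by at most $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eps$ small and $\sigma$ as in Lemma \ref{touch}. Let $\zeta$ be a smooth probability density
supported in $[0,1]$, and put
\[
E(s)=\frac1{\eps\Phi'(\sigma)}\int\dd x\,\zeta(x)\,\Phi(\sigma+\eps s+\eps x).
\]
For $s\le1$, Lemma \ref{touch} gives $[1+s]_+\le E'(s)\le e^{s+1}$ and $0\le E(s)\le e^{s+1}$.
Moving derivatives onto $\zeta$ gives $|E^{(j)}(s)|\le C_je^s$, with $C_j$ independent of $\eps$.
Also $E(s)=0$ for $\eps s\le-\sigma-\eps$. Put
\[
J(s)=\int_{\Ro^n}\dd z\,E(s-|z|^2/2).
\]
All derivatives of $J$ are bounded on $[-1,1]$, uniformly in $\eps$. There are constants
$0<c_*\le C_*$, depending only on $n$, such that $0\le J,J'\le C_*$ on $[-1,1]$ and $J'\ge c_*$ on $[0,1]$.

Choose a smooth $\chi$, supported in $Q'$, with $0\le\chi\le1/(2C_*)$ and $\chi=1/(2C_*)$ on $Q$.
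To the tangent plane of $G$ at $y$, lowered by $\sigma+\eps x$, give the weight
\[
\dd\tilde\mu=\frac{\chi(y)v(y)}{\eps^{n/2}\Phi'(\sigma)}\,\zeta(x)\,\dd x\,\dd\nu(y),
\qquad \dd\nu=\sqrt{\det(-\nabla^2G)}\,\dd y .
\]
The corresponding function $\tilde K$ is smooth because of the integration over $x$. Moreover,
\[
\eps^{-1}\tilde K(G(\theta)+\eps s,\theta)=\eps^{-n/2}\int\dd\nu(y)\,
E\big(s-d(\theta,y)/\eps\big)\chi(y)v(y).
\]
For $s\le1$ the integrand vanishes unless $y\in Q'$ and $d(\theta,y)\le\sigma+2\eps$.
By convexity of $d(\cdot,y)$, this forces $|\theta-y|\to0$ as $\eps\to0$.

Let $Q''\subset D$ be a compact neighbourhood of $Q'$. Apply Lemma \ref{caps}, on finitely many balls covering $Q''$,
to the last integral and to its derivatives in $s$. It equals $\chi(\theta)v(\theta)J(s)+O(\eps)$.
Expanding $K$ in $t$ and using (\ref{stage}), we obtain
\begin{align*}
W(s,\theta)&:=\eps^{-1}\big[(K+\tilde K)(G+\eps s,\theta)-G-\eps s+F\big]\\
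&\phantom{:}=v(\theta)\big[\chi(\theta)J(s)-s\big]+O(\eps),
\end{align*}
where the error is $O(\eps)$ in $C^{l+1}([-1,1]\times Q'')$.

The deficit $v$ has a positive minimum on $Q''$. So, for small $\eps$, one has
$W(1,\theta)<0$ and $\partial_sW\le-v/3$. Also $W(0,\theta)=\eps^{-1}\tilde K(G,\theta)\ge0$.
Hence $W$ has a unique zero $s(\theta)\in[0,1)$. By the implicit function theorem it is smooth,
with $C^l$ norm bounded independently of $\eps$. It vanishes outside a small neighbourhood of $Q'$,
and we extend it by zero to $D$.

Put $\tilde G=G+\eps s$. For small $\eps$ this is a potential, and (a) and (c) hold.
The equation $W=0$ is the first condition in (\ref{stage}). The new deficit is unchanged outside $Q''$, and on $Q''$ it is
\[
\tilde v=-\partial_sW=v\,[1-\chi J'(s)]+O(\eps)>0 .
\]
This gives (b) with $\lambda=1-c_*/(4C_*)$.
\end{proof}

\begin{proof}{\bf of Theorem \ref{main}.}
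That (ii) implies (i) is Proposition \ref{nec}. For $n>1$, subtract $\sum_{k>1}(\theta^k)^2$ from the potential
used there and restrict the family to the first axis.

Assume (i). Let $Q_1\subset Q_2\subset\cdots$ be compact sets exhausting $D$.
Start from $(0,G_0)$ with $G_0=F$. At step $i$ apply Lemma \ref{step} with $Q=Q_i$, $l=i+1$ and $\delta=\delta_i$.
This adds a measure $\mu_i$ and produces a potential $G_i$ and a deficit $v_i$.
Choose $\delta_1\le t_0/3$ and $\delta_i\le\delta_{i-1}/2$. Take $\delta_i$ also so small that
the divergence $d_{i-1}$ of $G_{i-1}$ satisfies
\begin{equation}
y\in Q_i',\quad d_{i-1}(\theta,y)\le3\delta_i\quad\Longrightarrow\quad|\theta-y|\le2^{-i}.
\label{near}
\end{equation}
Then $G_i$ increases to a smooth function $G$, with uniform convergence of all derivatives of $G_i-G$.
By (b), $v_i\to0$ pointwise.

Let $\Omega,\mu$ be the disjoint union of the measure spaces of the $\mu_i$. Let $c_0$ and $c_k$
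be the coefficients of the affine function $\ell$, and put $p_\theta=\Phi'(G(\theta)-\ell(\theta))$.
On the $i$-th component,
\[
G(\theta)-\ell(\theta)\le3\delta_i-d_{i-1}(\theta,y).
\]
So the argument never exceeds $t_0$. By (\ref{near}), the slope $c=\nabla G_{i-1}(y)$ is bounded
on $\{p_\theta>0\}$ for each fixed $\theta$.

Let $p^{(i)}_\theta$ equal $\Phi'(G_i-\ell)$ on the first $i$ components and zero on the others.
It increases to $p_\theta$. From (\ref{stage}) and the derivative of its first equation,
\[
\int\dd\mu\,p^{(i)}_\theta=1-v_i,\qquad
\int\dd\mu\,c_kp_\theta^{(i)}=\partial_kF-v_i\,\partial_kG_i .
\]
Monotone convergence shows that $p_\theta$ is a pdf. Dominated convergence then gives $\Eo_\theta c_k=\partial_kF$.
\end{proof}

\section{Escort probabilities}

In the previous construction the caps may shrink much faster than their weights, and $Z$ may diverge.
For $\phi(u)=u^q$ we now solve (\ref{two}) by a second method, in which $G$ is fixed in advance
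and the scales form a geometric sequence.

\begin{theorem}
\label{escort}
Let $0\le q<1$. Every potential on an open convex subset of $\Ro^n$ is realized by a regular $q$-exponential family.
In particular, the family has escort pdfs, it attains the generalized Cram\'er--Rao bound,
and $g/Z$ is the prescribed metric.
\end{theorem}

Near the boundary of $D$ the potential can behave arbitrarily badly, so the size of the caps must depend on their centre.
Given a smooth function $r>0$ on $D$, the {\sl chart} at $y$ is the map
\[
z\mapsto y+r(y)\gamma(y)^{-1/2}z,\qquad |z|\le1 .
\]
Call $r$ {\sl adapted of order $l$} if every chart lies in $D$ and if
\[
r/r(y)-1\qquad\hbox{and}\qquad\gamma(y)^{-1/2}\,\gamma\,\gamma(y)^{-1/2}-1,
\]
as functions of $z$, have $C^l$ norm at most $1/2$. The next lemma is in the spirit of the
conformal changes in \cite{Gr78}.

\begin{lemma}
\label{scale}
For every potential and every $l$ there is a function $r$ which is adapted of order $l$.
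\end{lemma}

\begin{proof}
The conditions on the chart and on $\gamma$ hold when $r\le r_0$, where $r_0$ is a suitable function
with positive infimum on each compact set. Given this, the condition on $r$ follows from
\begin{equation}
r^{i-1}|\nabla^ir|\le\delta,\qquad 1\le i\le l,
\label{slow}
\end{equation}
with $\delta$ small and norms taken in the metric $\gamma$. Indeed, the case $i=1$ keeps $r/r(y)$ close to $1$ on the chart,
and the other cases then bound its derivatives.

Let $u:D\to[2,+\infty)$ be smooth and proper. Let $\zeta$ be smooth and non-decreasing,
with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,+\infty)$. For a sequence with $\tau_1\ge1$ and $\tau_{j+1}\ge\tau_j+1$, put
\[
\xi(\tau)=\arctan\tau+\sum_{j\ge1}\zeta(\tau-\tau_j).
\]
Then $\xi'\ge1/(1+\tau^2)$, and each derivative of $\xi$ is bounded independently of the sequence.
Define $\tau=\xi^{-1}(u)$ and $r=e^{-\tau}$.

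On the compact set $\{j+1\le u\le j+2\}$ one has $\tau>\tau_j$. By the chain rule, the left side of (\ref{slow})
is at most $C_j\tau^Ce^{-\tau}$ there, with constants that do not depend on the sequence.
Hence (\ref{slow}) and $r\le r_0$ hold if each $\tau_j$ is large enough.
\end{proof}

Call a potential {\sl uniform} if $D=\Ro^n$, if $\gamma$ is bounded below by a positive constant, and if all
derivatives of $F$ of order at least two are bounded. For a uniform potential every small constant $r$ is adapted.
The following proposition contains Theorem \ref{escort} and will be used again in the next section.

\begin{proposition}
\label{solve}
Assume one of the following.
\begin{enumerate}
\item[(a)] $0\le q<1$, and $r$ is adapted of an order which is large enough in terms of $n$ and $q$.
\item[(b)] $1<q<1+2/(n+4)$, $F$ is uniform, and $r$ is a small constant.
\end{enumerate}
Then for every sufficiently large $b'$ there are $b>0$ and a regular $q$-exponential family realizing $F$, with
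\[
G=F+b\,r^2,\qquad Z=b'\,r^{-2}.
\]
\end{proposition}

\begin{proof}
{\sl The kernels.} Put $m=1/|1-q|$. Let $h_0(s)=[1-s]_+^m$ in case (a) and $h_0(s)=(1+s)^{-m}$ in case (b). Put
\[
h_{-1}=-h_0',\qquad h_1(s)=\int_s^\infty\dd s'\,h_0(s'),\qquad
\kappa_j=\int_{\Ro^n}\dd z\,h_j(|z|^2/2).
\]
In case (b) one has $m>n/2+2$. So in both cases all three kernels have finite mass and finite second moment in $z$.
Write $\Phi_{-1}=\psi$, $\Phi_0=\exp_q$ and $\Phi_1=\Phi$.
For $T>0$ define $t_T$ by $1+(1-q)t_T=T/m$. Then, for $d\ge0$,
\begin{equation}
\Phi_j(t_T-d)=\exp_q(t_T)\,T^jh_j(d/T),\qquad j=-1,0,1 .
\label{hom}
\end{equation}

Fix an integer $N>\max\{2,m+n/2\}$, put $L=2(N+2)$, and let $r$ be adapted of order $L+5$.
Let $G=F+br^2$. For all small $b$ this is a potential, and in every chart the Hessian of $-G/r(y)^2$
lies between $1/4$ and $4$. With $d$ the divergence of $G$, put
\[
\Delta(\theta,y)=\frac{d(\theta,y)}{r(y)^2},\qquad
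\dd\nu(y)=r(y)^{-n}\sqrt{\det(-\nabla^2G(y))}\,\dd y,
\]
and define
\[
A^j_\eps f(\theta)=\frac1{\kappa_j\eps^{n/2}}\int\dd\nu(y)\,
h_j\Big(\frac{\Delta(\theta,y)}\eps\Big)\Big(\frac{r(y)}{r(\theta)}\Big)^{2j}f(y).
\]
To $y\in D$ attach the tangent plane of $G$ at $y$, lowered by $t_T$ with $T=\eps r(y)^2$.
Give it the weight
\[
\dd\mu_{\eps,f}=\frac{f(y)\,\dd\nu(y)}{\kappa_0\,\eps^{n/2}\exp_q(t_T)}.
\]
By (\ref{hom}),
\begin{equation}
\int\dd\mu_{\eps,f}\,\Phi_j(G-\ell)=\frac{\kappa_j}{\kappa_0}\,(\eps r^2)^jA_\eps^jf .
\label{moments}
\end{equation}

\medskip\noindent
{\sl The estimates.} Let $\|f\|_l$ be the supremum over $y$ of the derivatives of $f$ of order at most $l$,
taken at the centre of the chart at $y$. The charts at different points of one chart differ by affine maps of bounded distortion.
So $\|f\|_l$ controls the $C^l$ norm of $f$ on every chart. We claim that, for $l\le L$,
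\begin{equation}
\|A_\eps^jf\|_l\le C\|f\|_l,\qquad \|A^j_\eps f-f\|_l\le C\eps\|f\|_{l+2},
\label{est}
\end{equation}
with $C$ independent of the small numbers $\eps$ and $b$.

If $\Delta(\theta,y)\le\rho$ with $\rho$ small, then by convexity $\theta$ lies in the chart at $y$, at $|z|\le C\sqrt\rho$.
Hence $y$ lies near the centre of the chart at $\theta$.
In each chart, $\Delta$ and $\nu$ satisfy the hypotheses of Lemma \ref{caps} with one and the same constant $C_0$.
In case (a) the kernels vanish for $\Delta\ge\eps$. So (\ref{est}) follows from that lemma, applied to $(r/r(\theta_0))^{2j}f$
in the chart at an arbitrary point $\theta_0$.

In case (b), split each kernel by a smooth cut-off in $\Delta$, equal to $1$ below $\rho/2$ and to $0$ above $\rho$.
The near part has mass $1-O(\eps)$ and second moment $O(\eps)$, and Lemma \ref{caps} applies to it.
For the far part, $\Delta$ is comparable to $|\theta-y|^2$, and its derivatives in $\theta$ are $O(\Delta)$.
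So this part of the kernel, and each of its derivatives in $\theta$, is at most $C\eps^{m-j-n/2}\Delta^{j-m}$.
Since $m-j>n/2+1$, it contributes at most $C\eps\|f\|_0$ to the norms. This proves (\ref{est}).

\medskip\noindent
{\sl The iteration.} Let $\Lambda\ge2$ and $0<\eps_0\le1$. For $i\ge0$ and $j=-1,0,1$ put
\[
\eps_i=\eps_0\Lambda^{-i},\qquad a_i=(1-\Lambda^{-N})\Lambda^{-Ni},\qquad b_j=\sum_ia_i\eps_i^j .
\]
Then $b_0=1$ and $b_1\le\eps_0$. Take $b=\kappa_1b_1/\kappa_0$, and write $A^j_i$ for $A^j_{\eps_i}$.
We construct functions $f_i$ with
\begin{equation}
\tfrac12a_i\le f_i\le2a_i,\qquad \sum_i\eps_i^jA_i^jf_i=b_j\quad(j=-1,0,1).
\label{goal}
\end{equation}
The constants $f_i=a_i$ leave the errors
\[
w_0^j=\sum_ia_i\eps_i^j\,(1-A^j_i1),\qquad \|w_0^j\|_L\le C\eps_0^{j+1}.
\]
Given the three functions $w_i^j$, define $x_{i,0},x_{i,1},x_{i,2}$ and the new errors by
\[
\sum_{e=0}^2\eps_{i+e}^j\,x_{i,e}=w_i^j,\qquad
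w_{i+1}^j=w_i^j-\sum_{e=0}^2\eps_{i+e}^jA_{i+e}^jx_{i,e}.
\]
Put $R_i^l=\sum_j\eps_i^{-j}\|w_i^j\|_l$. The linear system has the Vandermonde matrix $(\Lambda^{-ej})$.
By Lagrange's interpolation formula its inverse is bounded uniformly in $\Lambda\ge2$. So $\|x_{i,e}\|_l\le CR_i^l$.

Now $w^j_{i+1}=\sum_e\eps_{i+e}^j(1-A^j_{i+e})x_{i,e}$, and $\eps^j_{i+e}\le\Lambda\eps^j_{i+1}$. Hence (\ref{est}) gives
\[
R_{i+1}^L\le C\Lambda R_i^L,\qquad R_{i+1}^l\le C\Lambda\,\eps_iR_i^{l+2}\quad(l\le L-2),
\]
with $C$ independent of $\Lambda$ and $\eps_0$. Fix $\Lambda\ge C$.
For $i\ge N+2$, use the second inequality in the last $N+2$ steps and the first inequality in the earlier ones.
For smaller $i$, use only the first. Since $R_0^L\le C\eps_0$, in both cases
\[
R_i^0\le C\Lambda^{(N+2)^2}\,\eps_0\,\Lambda^{-Ni}.
\]
In particular $w^j_i\to0$ uniformly. Put $f_i=a_i+x_{i,0}+x_{i-1,1}+x_{i-2,2}$, omitting terms with negative index.
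The bounds in (\ref{goal}) hold for all small $\eps_0$. The equations in (\ref{goal}) follow by summing $w_i^j-w_{i+1}^j$ over $i$.

\medskip\noindent
{\sl The family.} Let $\Omega=D\times\No$, with the positive measure $\mu_{\eps_i,f_i}$ on the $i$-th copy of $D$.
By (\ref{moments}) and (\ref{goal}), both equations (\ref{two}) hold, and $Z=b'r^{-2}$ with
$b'=\kappa_{-1}b_{-1}/\kappa_0$. This number is a constant multiple of $1/\eps_0$, so it takes every large value.

It remains to justify differentiation under the integral sign.
In case (a), the density of $\mu$ on the $i$-th copy is locally $O(\Lambda^{-i(N-m-n/2)})$.
So $\mu(Q\times\No)$ is finite for compact $Q$. When $\theta$ stays in a compact set, only centres in a compact set contribute.
There the integrands are bounded and uniformly Lipschitz in $\theta$. They are differentiable outside the null sets
$\{\Delta(\theta,\cdot)=\eps_i\}$, and dominated convergence applies.

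In case (b), on each copy the integrands are smooth, and they are dominated locally in $\theta$ because $m>n/2+2$.
Each derivative costs at most a factor $C/\eps_i$. Since $\sum_ia_i\eps_i^{-2}$ is finite,
the series over $i$ may be differentiated twice term by term.

So the family is regular. Differentiating the second equation of (\ref{two}) gives $\Eo_\theta c_k=\partial_kF$.
\end{proof}

\paragraph{Example 2 continued}
By Theorem \ref{escort}, for each $0\le q<1$ the quantum free energy (\ref{quantum}) is realized on all of $\Ro^n$
by a classical $q$-exponential family. The matrices need not commute, and $n$ is arbitrary.
The generalized Fisher information of this family, divided by $Z$, is the Bogoliubov--Kubo--Mori metric.

\section{Fisher information}

The metric $g$ comes from a divergence of Bregman type, while the ordinary Fisher information
$I_{kl}=\int\dd\mu\,\partial_kp_\theta\,\partial_lp_\theta/p_\theta$ comes from divergences of Csisz\'ar's type.
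The relation between the two approaches was left open in \cite{N04}. In general the metrics differ.
On compact sets they can be made proportional, whatever the potential.

\begin{theorem}
\label{fisher}
Let $F$ be a potential on $D$, and let $D_0$ be open and convex with compact closure in $D$. Let
\[
\frac12<q<1+\frac2{n+4},\qquad q\ne1 .
\]
For every sufficiently large constant $Z$ there is a regular $q$-exponential family on $D_0$ which realizes $F$ and satisfies
\[
g=q\,I=Z\gamma .
\]
The coordinates $\theta$ are affine for Amari's $\alpha$-connection with $\alpha=2q-1$.
\end{theorem}

\begin{proof}
We first extend $F|_{D_0}$ to a uniform potential. Choose finitely many closed balls, with centres $y_j$ and radii $\rho_j$,
which contain $D_0$ and whose intersection $Q$ lies in $D$.
Let $\chi$ be smooth, with compact support in $D$, and equal to $1$ near $Q$.
Let $\zeta$ be smooth and convex, zero on $(-\infty,0]$, strictly increasing on $(0,+\infty)$, and affine near $+\infty$.
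The function $\sum_j\zeta(|\theta-y_j|^2-\rho_j^2)$ is convex and vanishes on $Q$.
Its Hessian is uniformly positive outside any neighbourhood of $Q$.
Subtracting a large multiple of it from $\chi F$ gives the extension.

Apply Proposition \ref{solve} with constant $r$. Then $Z$ and $G-F$ are constant, and $g=Z\gamma$ by (\ref{gZ}).
Because $q>1/2$, the function $\psi=\exp_q^q$ is continuously differentiable, with $\psi'=q\psi^2/\exp_q$ where $\exp_q>0$.
The justification at the end of the previous proof therefore allows one more derivative.
Differentiating $\int\dd\mu\,\psi(G-\ell)(\partial_kG-c_k)=0$ gives
\[
Z\,\partial_k\partial_lG+q\,I_{kl}=0 .
\]
Hence $qI=Z\gamma$. Finally, the coefficients of the $\alpha$-connection \cite{AN00} are
\[
\Gamma_{kl,h}=\frac1q\int_{p_\theta>0}\dd\mu\,(\partial_k\partial_l\ln_qp_\theta)\,\partial_h(p_\theta^q)
=\frac1q\,\partial_k\partial_lG\;\partial_hZ=0 .
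\]
\end{proof}

For $q=1$ a realized potential is real analytic, since $e^{-F}$ is proportional to a Laplace transform.
So among the indices $0\le q<1+2/(n+4)$, the value $q=1$ is the only one for which some potential
cannot be realized on a relatively compact convex set.

\section{Dually flat manifolds}

A dually flat manifold is a connected manifold $M$ with a flat torsion-free connection $\nabla$ and a Riemannian metric $\gamma$,
such that in local affine coordinates $\gamma_{kl}=-\partial_k\partial_lF$ for some function $F$.
In general $M$ has neither global affine coordinates nor a global potential. For $q<1$ this does no harm, because the caps are local.

\begin{theorem}
\label{manifold}
Let $(M,\nabla,\gamma)$ be a dually flat manifold and let $0\le q<1$. There is a family of distinct pdfs $(p_\theta)_{\theta\in M}$
on one measure space with the following property. Near each point, in affine coordinates, the family is regular
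and $q$-exponential, and it realizes a local potential of $\gamma$. Thus $g/Z=\gamma$ on all of $M$.

If $M$ is compact and $q>1/2$, the family can be chosen so that its Fisher information is a constant multiple of $\gamma$
and its $\alpha$-connection, $\alpha=2q-1$, is $\nabla$.
\end{theorem}

\begin{proof}
Define the chart at $y$ by the geodesics of $\nabla$, using a $\gamma$-orthonormal basis at $y$ scaled by $r(y)$.
For small $r(y)$ it is an affine embedding of the unit ball. The proof of Lemma \ref{scale} applies without change.

The function $G=F+br^2$ is defined in each chart up to an affine function. So $d(\theta,y)$ is well defined
for $\theta$ in the chart at $y$, and $\nu$ is a well-defined measure on $M$.
Define the kernels $h_j(\Delta/\eps)$ to be zero when $\theta$ is outside that chart.
They already vanish unless $\theta$ is close to its centre.
The estimates (\ref{est}) were proved chart by chart, and the iteration uses nothing else.
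We obtain a measure on $M\times\No$ and pdfs
\[
p_\theta(y,i)=\exp_q\big(t_{\eps_ir(y)^2}-d(\theta,y)\big),
\]
again set to zero outside the chart at $y$.

Let $U$ be a small ball in the chart at a point $\theta_0$. Every cap which is non-zero somewhere on $U$ has its centre in that chart.
For these caps the last formula has the form (\ref{family}), with $\ell$ the lowered tangent plane.
For the other caps put $c_k=0$ and take $c_0$ so large that (\ref{family}) vanishes on $U$.
The end of the proof of Proposition \ref{solve} now applies on $U$.

As $i\to\infty$, the support of $p_\theta(\cdot,i)$ shrinks to $\theta$. Hence the pdfs are distinct.
If $M$ is compact one can take $r$ constant, and the computation in Theorem \ref{fisher} gives the last statement.
\end{proof}

\section{Discussion}

The dual structure found in \cite{N04} is the most general one possible.
A single deformation with a cut-off produces every smooth concave free energy with non-degenerate Hessian,
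and no deformation without a cut-off does. For each Tsallis index $0\le q<1$, every dually flat manifold is a statistical model
in which the generalized Cram\'er--Rao bound is attained.

For statistical physics this means that an equation of state alone cannot determine the index $q$.
The same data are reproduced exactly by every $q<1$, and on compact sets also by all $q$ slightly above $1$.
Any test of a deformed entropy must use additional information, such as fluctuations or a specified phase space.
Gibbs' distribution, by contrast, does restrict the equation of state.

The results concern existence. The sample space is built from the potential and need not resemble a physical phase space.
The carrier $c_0$ cannot be dropped. For instance, with $q=0$, $n=1$ and $c_0=0$, equations (\ref{two}) force
$G=2F-\theta F'$ up to a constant, and concavity of $G$ then requires $\theta F'''\ge0$.
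We have not decided whether the family in Theorem \ref{main} can be made regular for every $\phi$ with a cut-off.
Nor do we know the largest index $q$ for which Theorem \ref{fisher} holds.

\end{document}
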